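\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\p{\partial}
\def\D{\Delta}
\def\n{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[The Sasaki-Ricci flow on Sasakian 3-spheres: a short proof]
{A short proof of the convergence of the Sasaki-Ricci flow on Sasakian 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{53C44, 53C25}
\keywords{Sasaki-Ricci flow, Sasaki-Ricci soliton, entropy, transverse diameter}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhang that the Sasaki-Ricci
flow on $S^3$ with positive transverse scalar curvature converges exponentially
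to a gradient soliton. The new step is an integral form of Myers' theorem, by
which Hamilton's entropy bounds the transverse diameter. The proof needs no
injectivity radius estimate, no lower bound for the volume of balls and no
classification of Sasakian structures.
\end{abstract}

\maketitle

\section{Introduction}

The Sasaki-Ricci flow is the odd-dimensional counterpart of the K\"ahler-Ricci
flow. Smoczyk, Wang and Zhang \cite{SWZ} proposed it as a tool in the search
for Sasaki-Einstein metrics. They proved that it exists for all time, and that
it converges if the basic first Chern class is negative or zero. If the class
is positive, solitons must be allowed as limits.

This happens already on $S^3\subset\mathbb C^2$. For any $a_1,a_2>0$ the sphere
carries Sasakian structures with Reeb flow
$$(z_1,z_2)\mapsto (e^{ia_1\theta}z_1,e^{ia_2\theta}z_2).$$
For $a_1=a_2$ the Sasaki-Ricci flow descends to the Ricci flow on $S^2$, treated
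by Hamilton \cite{H}. For the other rational ratios it descends to the Ricci
flow on a teardrop or a football, treated by Wu \cite{Wu}. For irrational
ratios there is no quotient surface. Wang and Zhang
\cite[Theorem 1.1]{WZ} proved convergence in all cases, and the purpose of this
paper is to give a simpler proof of their theorem.

\begin{theorem}\label{Main}
Let $(\xi,\eta(t),g(t))$ be the Sasaki-Ricci flow on $S^3$ starting from any
Sasakian structure whose transverse scalar curvature is positive. Then the flow
converges exponentially to a gradient Sasaki-Ricci soliton. More precisely,
there are $c>0$, diffeomorphisms $\psi_t$ preserving $\xi$, and a gradient
Sasaki-Ricci soliton $(\xi,\eta(0),g_\infty)$ such that
$$\psi_t^*\eta(t)=\eta(0),\qquad
\|\psi_t^*g(t)-g_\infty\|_{C^k}\le C_ke^{-ct}\quad\text{for all }k\geq0.$$
\end{theorem}

The diffeomorphisms are needed because a soliton of nonconstant curvature moves
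under the flow. Our proof rests on the following inequality, in which no flow
appears.

\begin{theorem}\label{Myers}
Let $M$ be a closed connected Sasakian 3-manifold with transverse scalar
curvature $R\geq0$ and transverse diameter $D$. If $d\mu$ is the Riemannian
measure divided by the total volume, then
$$D\,\Big(\int_MR^{1/3}\,d\mu\Big)^{3/2}\le 72.$$
\end{theorem}

The difficulty in Theorem \ref{Main} is to bound $R$ from above and away from
zero, uniformly in time. In \cite{H,Wu,WZ} the curvature is bounded from above
first, and the diameter afterwards. To pass from the entropy $\int R\log R$ to
the maximum of $R$, one then needs a lower bound for the volume of balls of
radius comparable to $R_{\max}^{-1/2}$. This bound is the technical core of
\cite{WZ}. It uses Belgun's classification \cite{Belgun}, Wu's injectivity
radius estimates and a Weyl tube formula. Teardrops, footballs and irregular
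structures are handled separately, and each case is divided again according to
the distance from the exceptional orbits. Another proof of convergence is due
to He \cite{He}, who extends Perelman's $\mathcal W$-functional and his
estimates for the K\"ahler-Ricci flow to Sasakian manifolds, and approximates
irregular structures by quasi-regular ones; see also Collins \cite{Collins}. For
the smooth 2-sphere there are also proofs by reflection \cite{BSY} and by
isoperimetric comparison \cite{AB}. In \cite{CCHLW} the case of arbitrary
initial curvature is reduced to the theorem of Wang and Zhang.

We bound the diameter first. By Theorem \ref{Myers} and Jensen's inequality, it
is controlled by the entropy alone. The Harnack inequality then compares the
curvature at any two points, and gives both bounds for $R$ at once. Small balls
never enter, and there are no cases to distinguish. Theorem \ref{Myers} itself
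comes down to H\"older's inequality for a concave function of one variable.

The closest earlier diameter estimate that we know is due to Sprouse
\cite{Sprouse}. It is based on the segment inequality of Cheeger and Colding,
and Chen and Tian \cite{CT} applied it to the K\"ahler-Ricci flow. It assumes
that a positive lower Ricci bound holds up to a small error in $L^1$.
Theorem \ref{Myers} has no smallness assumption, so that any bound on the
entropy suffices. The passage from a diameter bound to a curvature bound by the
Harnack inequality is used by Cao, Chen and Zhu \cite{CCZ}, who obtain the
diameter bound from Perelman's noncollapsing theorem. The Harnack inequality,
the entropy, and the trace-free Hessian of the Ricci potential with its modified
flow are all due to Hamilton \cite{H}, and the Sasakian versions of his
estimates are in \cite{WZ}. We include their proofs. Apart from textbook facts,
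we quote only the long-time existence of the flow.

Section 2 fixes the notation. In Section 3 we deduce Theorem \ref{Main} from
Theorem \ref{Myers}, which is proved in Section 4. The explicit description and
the uniqueness of the solitons, found in \cite[Section 5]{WZ}, are a separate
matter and are not needed here.

\section{Sasakian manifolds and the Sasaki-Ricci flow}

\subsection{Sasakian manifolds}
Throughout, $M$ is a closed connected 3-manifold; see \cite{BG} for background.
In this dimension a Sasakian structure is a triple $(\xi,\eta,g)$, where $\eta$
is a contact form, $\xi$ is its Reeb field, and the {\it transverse metric} $g$
is a $\xi$-invariant metric on $\ker\eta$ with area form $\frac12d\eta$. We
extend $g$ to $TM$ by $g(\xi,\cdot)=0$. Then $\xi$ is a unit Killing field of
the Sasakian metric
$$g^M=g+\eta\otimes\eta.$$
We write $d\mu$ for the Riemannian measure of $g^M$, normalized to have total
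mass one. It is proportional to $\eta\wedge d\eta$.

\subsection{Transverse geometry}
Locally, the quotient of $M$ by the Reeb flow is a surface with metric $g$, and
the projection is a Riemannian submersion with geodesic fibers. A function or
covariant tensor is {\it basic} if it is locally pulled back from this surface.
On basic tensors, $\n$ and $\D=\tr\n^2$ denote the Levi-Civita connection and the
Laplacian of the surface. Its scalar curvature $R$ is the {\it transverse scalar
curvature}, and $\Ric=\frac12Rg$.

On basic functions $\D$ agrees with the Laplacian of $g^M$, and we identify the
gradient with that of $g^M$. So the maximum principle and integration by parts
apply as usual. Let $r=\int_MR\,d\mu$. There is a unique function $f$ with
$$\D f=R-r,\qquad\int_Mf\,d\mu=0,$$
and by uniqueness it is basic. The structure is a {\it gradient Sasaki-Ricci
soliton} if the trace-free Hessian
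\begin{equation}\label{E}
E=\n^2f-\tfrac12(R-r)g
\end{equation}
vanishes. This tensor is called $M_{ij}$ in \cite{H,WZ}.

The closure of the Reeb flow in the isometry group of $g^M$ is a torus $T$.
Hence the closure $P_x=T\cdot x$ of the Reeb orbit through $x$ is a compact
submanifold tangent to $\xi$, and basic functions are constant on it. The
{\it transverse distance} and the {\it transverse diameter} are
$$d(x,y)=\dist_{g^M}(P_x,P_y)=\dist_{g^M}(P_x,y),\qquad D=\max_{x,y}d(x,y).$$
The two expressions for $d$ agree, and $d$ satisfies the triangle inequality,
because $T$ acts by isometries.

\subsection{The Sasaki-Ricci flow}
The flow fixes $\xi$ and the transverse complex structure. It deforms the
contact form by $\eta(t)=\eta(0)+d^c_B\varphi(t)$, with $\varphi$ basic and
$d_B^c=\frac i2(\bar\p_B-\p_B)$, in such a way that
\begin{equation}\label{SR}
\p_tg=(r-R)g.
\end{equation}
By \cite{SWZ}, for every initial Sasakian structure on $M$ the solution exists
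and is smooth for all $t\geq0$.

In a fixed local holomorphic coordinate on the quotient, $g=e^u|dz|^2$ and
\begin{equation}\label{local}
\D=4e^{-u}\p_z\p_{\bar z}\ \text{ on functions},\qquad R=-\D u,\qquad \p_tu=r-R.
\end{equation}
Since $\p_t\eta$ is basic, $\p_t\eta\wedge d\eta=0$. It follows that the volume is
constant, that $\p_t\,d\mu=(r-R)\,d\mu$, and that
\begin{equation}\label{evol}
\p_t\D=(R-r)\D,\qquad \p_tR=\D R+R(R-r),\qquad \p_t(R\,d\mu)=\D R\,d\mu.
\end{equation}
In particular $r$ is constant. Moreover $\p_t\eta=\iota_{\n h}d\eta$, where $h$
is a constant multiple of $\p_t\varphi$. Taking the exterior derivative gives
$\D h=r-R$, so $\n h=-\n f$. As $\eta(\n f)=0$, we obtain
\begin{equation}\label{eta}
\p_t\eta=-\mathcal L_{\n f}\,\eta.
\end{equation}

\section{Convergence of the flow on Sasakian 3-manifolds}

Assume that $R>0$ at $t=0$, so that $r>0$. Replacing the solution by
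$(\xi/r,\,r\eta(t/r),\,rg(t/r))$, we may suppose that
$$r=1.$$
Since $\p_tR\geq\D R-R$, the curvature stays positive, and $R\,d\mu$ is a
probability measure. Constants may depend on the initial structure, but never on
$t$. Set
$$L=\log R,\qquad Q=\p_tL-|\n L|^2=\D L+R-1,\qquad N(t)=\int_MR\log R\,d\mu.$$
As in \cite{H}, one computation gives both the Harnack inequality and the
monotonicity of the entropy $N$.

\begin{proposition}\label{Hamilton}
There is a constant $A$ such that $Q\geq-A$ for all $t\geq0$. The entropy $N$ is
non-increasing.
\end{proposition}

\begin{proof}
By (\ref{evol}),
$$\p_tQ=(R-1)\D L+\D\big(Q+|\n L|^2\big)+R\big(Q+|\n L|^2\big).$$
Bochner's formula and the identity $\n\D L=\n Q-R\n L$ give
$$\D|\n L|^2=2|\n^2L|^2+2\langle\n L,\n Q\rangle-R|\n L|^2.$$
Now $2|\n^2L|^2\geq(\D L)^2$ and $(\D L)^2+(R-1)\D L+RQ=Q^2+Q$. Hence
\begin{equation}\label{Q}
\p_tQ\geq\D Q+2\langle\n L,\n Q\rangle+Q^2+Q.
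\end{equation}
By the maximum principle, $Q\geq-A$ with $A=\max\{1,-\min Q(\cdot,0)\}$.

Next, (\ref{evol}) gives $N'=\int_M(R\,\p_tL+L\D R)\,d\mu=\int_MQR\,d\mu$. By
(\ref{Q}) and the Cauchy-Schwarz inequality,
$$N''=\int_M(R\,\p_tQ+Q\D R)\,d\mu\geq\int_M\big(\D(QR)+(Q^2+Q)R\big)\,d\mu
\geq(N')^2+N'.$$
If $N'(t_0)>0$, then on all of $[t_0,\infty)$ we would have $N'>0$ and
$(1/N')'\le-1$, which is impossible.
\end{proof}

We come to the main estimate. It is the only place where Theorem \ref{Myers} is
used.

\begin{theorem}\label{bounds}
There are positive constants $D_0$, $c$ and $\Lambda$ such that for all $t\geq0$
$$D(t)\le D_0,\qquad c\le R\le\Lambda.$$
\end{theorem}

\begin{proof}
Jensen's inequality for the measure $R\,d\mu$ gives
$$\int_MR^{1/3}\,d\mu=\int_Me^{-2L/3}R\,d\mu\geq e^{-2N/3}.$$
So by Theorem \ref{Myers} and Proposition \ref{Hamilton},
$$D(t)\le72\,e^{N(t)}\le72\,e^{N(0)}=:D_0.$$

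Fix $x,y\in M$ and $t\geq0$. Choose a curve $\gamma:[t,t+1]\to M$ from a point of
$P_x$ to $y$ whose speed in $g^M(t)$ is at most $D_0$. Since $R>0$, we have
$g(\tau)\le e\,g(t)$ for $\tau\in[t,t+1]$. Since $L$ is basic,
$$\frac d{d\tau}L(\gamma(\tau),\tau)=Q+|\n L|^2+g(\n L,\dot\gamma)
\geq-A-\frac14|\dot\gamma|_{g(\tau)}^2\geq-A-\frac e4D_0^2.$$
With $\Lambda=\exp(A+\frac e4D_0^2)$, this integrates to
$$R(x,t)\le\Lambda R(y,t+1)\qquad\text{for all }x,y\in M.$$
At each time $R$ takes its mean value $1$ somewhere. Choosing $y$ with
$R(y,t+1)=1$, we get $R\le\Lambda$. Choosing $x$ with $R(x,t)=1$, we get
$R\geq1/\Lambda$ from time $1$ on. On the compact set $M\times[0,1]$ the
positive function $R$ has a positive minimum.
\end{proof}

The rest of the proof is standard. In \cite{WZ} the convergence is expressed by
the case $k=0$ of the next theorem. We add the higher derivatives, by
Bernstein's method, in order to obtain smooth convergence.

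\begin{theorem}\label{decay}
For every $k\geq0$ we have $|\n^kE|\le C_ke^{-ct}$ and $|\n^kf|\le C_k$.
\end{theorem}

\begin{proof}
Differentiating $\D f=R-1$ in time gives $\D\p_tf=\D(R+f)$, so $\p_tf-R-f$
depends only on $t$. Locally $E=m\,dz^2+\bar m\,d\bar z^2$ with
$m=f_{zz}-u_zf_z$. From (\ref{local}) we find
\begin{equation}\label{div}
4e^{-u}m_{\bar z}=R_z+Rf_z,\qquad\text{that is,}\qquad 2\dv E=\n R+R\n f,
\end{equation}
and therefore
$$\p_tm=R_{zz}-u_zR_z+R_zf_z+m=4e^{-u}(\p_z-2u_z)m_{\bar z}+(1-R)m.$$
The coefficient of $dz^2$ in $\D E$ is $4e^{-u}(\p_z-2u_z)m_{\bar z}+Rm$. Thus
\begin{equation}\label{evolE}
(\p_t-\D)E=(1-2R)E,\qquad(\p_t-\D)|E|^2=-2|\n E|^2-2R|E|^2.
\end{equation}
As $R\geq c$, the maximum principle gives $|E|\le Ce^{-ct}$. By (\ref{E}),
$\n^2f$ is bounded. The basic functions $|\n f|$ and $f$ each vanish somewhere
and $D\le D_0$, so they are bounded too.

Put $w_k=|\n^kE|^2$. We show by induction that
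\begin{equation}\label{ind}
w_k\le Ce^{-2ct},\qquad(\p_t-\D)w_k\le-2w_{k+1}+Ce^{-2ct},
\end{equation}
where constants now depend on $k$. The case $k=0$ has been proved. Let $k\geq1$,
and assume (\ref{ind}) for all lower orders. Differentiating (\ref{div}) and
using (\ref{E}), we obtain successively
\begin{equation}\label{dR}
|\n^jR|\le C(1+|\n^jE|),\qquad j=1,\dots,k.
\end{equation}
The commutator of $\n$ with $\p_t-\D$, applied to a tensor $S$, is a sum of
contractions of $R\,\n S$ and $\n R\otimes S$. Hence (\ref{evolE}), (\ref{dR}) and
the inductive hypothesis give
\begin{align*}
(\p_t-\D)w_k&\le-2w_{k+1}+Cw_k+C\sum_{j=1}^k|\n^jR|\,|\n^{k-j}E|\,|\n^kE|\\
&\le-2w_{k+1}+C'w_k+C'e^{-2ct}.
\end{align*}
So $W=w_k+\frac12(C'+3c)w_{k-1}$ satisfies $(\p_t-\D)W\le-3cW+Ce^{-2ct}$. By the
maximum principle $W\le Ce^{-2ct}$, and both parts of (\ref{ind}) follow. The
bounds for the higher derivatives of $f$ follow from (\ref{E}) and (\ref{dR}).
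\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\psi_t$ be the flow of the time-dependent vector field $\n f$, with
$\psi_0=\mathrm{id}$. It preserves $\xi$, because $[\xi,\n f]=0$. Write
$\hat g=\psi_t^*g$. By (\ref{eta}), (\ref{SR}) and (\ref{E}),
$$\p_t(\psi_t^*\eta)=0,\qquad\p_t\hat g=2\psi_t^*E.$$
By Theorem \ref{decay} the metrics $\hat g(t)$ on $\ker\eta(0)$ are uniformly
equivalent. Cover $M$ by finitely many foliation charts, and let $\hat\Gamma$
denote the Christoffel symbols of $\hat g$ on the local quotients. The tensors
$\p_t\hat g$ and $\p_t\hat\Gamma$ are linear in $\psi_t^*E$ and $\psi_t^*\n E$
respectively, so they and all their covariant derivatives are $O(e^{-ct})$.

Suppose that the partial derivatives of $\hat\Gamma$ of order less than $k$ are
bounded, which is no condition when $k=0$. Then the partial derivatives of order
$k$ of $\p_t\hat g$ and $\p_t\hat\Gamma$ are $O(e^{-ct})$, and integration in time
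bounds those of $\hat\Gamma$. By induction, $\hat g(t)$ converges in every $C^k$,
at the rate $e^{-ct}$, to a metric $g_\infty$ on $\ker\eta(0)$.

The limit is $\xi$-invariant and has area form $\frac12d\eta(0)$, so
$(\xi,\eta(0),g_\infty)$ is Sasakian. By Theorem \ref{decay} the functions
$f\circ\psi_t$ converge smoothly, along a sequence $t\to\infty$, to a basic
function $f_\infty$. Passing to the limit in (\ref{E}) gives
$\n^2f_\infty=\frac12(R_\infty-1)g_\infty$, which is the soliton equation.
\end{proof}

\section{Diameter estimate}

It remains to prove Theorem \ref{Myers}. The idea is that the volume density
along a geodesic is concave, and that a positive concave function on a long
interval can bend appreciably only near the ends.

\begin{lemma}\label{ode}
Let $J$ and $R$ be smooth nonnegative functions on $[0,\ell]$ with
$J''=-\frac12RJ$. Then
$$\int_0^\ell R^{1/3}J\,ds\le\Big(\frac{4\pi}\ell\Big)^{2/3}\int_0^\ell J\,ds.$$
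\end{lemma}

\begin{proof}
Put $I=\int_0^\ell J\,ds$ and $\chi(s)=s(\ell-s)$. Two integrations by parts give
$$\int_0^\ell R\chi J\,ds=-2\int_0^\ell\chi J''\,ds
=4I-2\ell\big(J(0)+J(\ell)\big)\le4I.$$
Since $J$ is concave and nonnegative, $\max J\le2I/\ell$. Since
$\int_0^\ell\chi^{-1/2}ds=\pi$, it follows that
$\int_0^\ell\chi^{-1/2}J\,ds\le2\pi I/\ell$. Now write
$R^{1/3}=(R\chi)^{1/3}(\chi^{-1/2})^{2/3}$. H\"older's inequality for the measure
$J\,ds$ yields
\[
\int_0^\ell R^{1/3}J\,ds\le(4I)^{1/3}\Big(\frac{2\pi I}\ell\Big)^{2/3}
=\Big(\frac{4\pi}\ell\Big)^{2/3}I.\qedhere
\]
\end{proof}

We recall polar coordinates about a compact submanifold $P\neq M$ of
$(M,g^M)$; see for instance \cite{Gray}. The unit normal bundle $U$ of $P$ is a
closed surface, on which we fix a smooth positive measure $dv$. For $v\in U$ let
$F(v,s)=\exp(sv)$, and let $\ell(v)>0$ be the largest $s$ with
$\dist_{g^M}(P,F(v,s))=s$. Then $F$ maps $\{0<s<\ell(v)\}$ diffeomorphically onto
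an open set of full measure in $M$, and on this domain
$$F^*d\mu=J(v,s)\,ds\,dv,\qquad J>0.$$
For the invariant tori of $S^3$, the following equation appears in
\cite[Section 4]{WZ}.

\begin{lemma}\label{jacobi}
If $P\neq M$ is the closure of a Reeb orbit, then $\p_s^2J=-\frac12(R\circ F)J$
for $0<s<\ell(v)$.
\end{lemma}

\begin{proof}
The Killing field $\xi$ is tangent to $P$, so each geodesic $F(v,\cdot)$ is
orthogonal to $\xi$ at $s=0$, and hence for all $s$. These geodesics therefore
project to unit speed geodesics of the local quotient surfaces.

The Reeb flow acts on $U$ and commutes with $F$. Its generator at $v$ is thus a
vector $e_1\in T_vU$ with $dF(e_1)=\xi$ for all $s$. Complete it to a basis
$e_1,e_2$ and put $Y(s)=dF(e_2)$. By the Gauss lemma $Y\perp\p_sF$. So, up to a
factor independent of $s$,
$$J=|\p_sF\wedge\xi\wedge Y|_{g^M}=|Y|_g.$$
The projection of $Y$ to a local quotient is the variation field of a family of
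geodesics. It is thus a nowhere vanishing normal Jacobi field on a surface of
Gauss curvature $R/2$, and its length $|Y|_g$ satisfies the stated equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Myers}]
We may assume $D>0$, so that no orbit closure is all of $M$. Fix $x\in M$ and use
polar coordinates about $P_x$. By Lemma \ref{jacobi} each $J(v,\cdot)$ solves a
linear differential equation, so it extends smoothly to $[0,\ell(v)]$, and
Lemma \ref{ode} applies to it. Almost every point of the set
$\Omega_x=\{d(x,\cdot)\geq D/2\}$ is of the form $F(v,s)$ with
$D/2\le s<\ell(v)$. Since $d\mu$ has total mass one,
$$\int_{\Omega_x}R^{1/3}\,d\mu
\le\int_{\{\ell\geq D/2\}}\int_0^{\ell(v)}R^{1/3}J\,ds\,dv
\le\Big(\frac{8\pi}D\Big)^{2/3}.$$
Choose $x$ and $y$ with $d(x,y)=D$. By the triangle inequality
$M=\Omega_x\cup\Omega_y$, and therefore
$$\int_MR^{1/3}\,d\mu\le2\Big(\frac{8\pi}D\Big)^{2/3}.$$
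As $2^{3/2}\cdot8\pi<72$, the theorem follows.
\end{proof}

\end{document}
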